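\documentclass[centertags,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dD}{{\partial\D}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\cmv}{{\mathcal C}}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Right limits and averaging over boundary conditions]
{Right limits of CMV matrices and\\ averaging over boundary conditions}
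\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuer, Ryckman, and Zinchenko
that the right limits of a CMV matrix are reflectionless on the
essential support of its absolutely continuous spectrum. On that set,
the Poisson formula expresses the reflected right Schur function as an
average of left Schur functions over the boundary condition at the
origin. The theorem is the weak limit of this identity. The same
argument proves Remling's original theorem for Jacobi matrices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the restrictions that absolutely continuous
spectrum places on the entries of a CMV matrix far from the origin.
For Jacobi matrices, Remling \cite{Remling} showed, building on work of
Breimesser and Pearson \cite{BP1,BP2}, that all right limits are
reflectionless on the essential support of the absolutely continuous
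spectrum. The CMV version is the main theorem of Breuer, Ryckman, and
Zinchenko \cite{BRZ}. Our aim is to derive it from the Poisson formula
and dominated convergence.

We begin with notation; see \cite{OPUC} for background. Let $\sigma$ be
normalized Lebesgue measure on the boundary $\dD$ of the unit disc. A
half-line CMV matrix $\cmv$ is specified by its Verblunsky coefficients
$\{\al_n\}_{n=0}^\infty$, $\al_n\in\D$. Write its spectral measure as
$d\mu=w\,d\sigma+d\mu_{\mathrm{sing}}$. The \emph{essential support of
the absolutely continuous spectrum} is the set
$\Sac(\cmv)=\{z\in\dD : w(z)>0\}$, considered modulo null sets. The
following consequence of Remling's Theorem can be stated right away.

\begin{theorem}[{\cite[Thm.\ 1.1]{BRZ}}]\label{sparse}
Let $\cmv$ and $\cmv'$ be half-line CMV matrices with Verblunsky
coefficients $\al_n$ and $\al_n'=\al_n+\Delta_n$. Suppose that for some
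sequence $n_j\to\infty$,
\[
\lim_{j\to\infty}\Delta_{n_j-k}=0 \ \text{ for all } k\geq1,
\qquad \limsup_{j\to\infty}|\Delta_{n_j}|>0.
\]
Then $\sigma\bigl(\Sac(\cmv)\cap\Sac(\cmv')\bigr)=0$. In particular, if
$\al_n\al_{n+k}\to0$ for each $k\geq 1$ but $\al_n\not\to0$, then $\mu$
is purely singular.
\end{theorem}

The main theorem requires two more notions.

\begin{definition}
A \emph{right limit} of $\cmv$ is a whole-line CMV matrix $\EC$ whose
coefficients $\{\wti\al_n\}_{n\in\Z}$ satisfy, for some sequence
$n_j\to\infty$,
\begin{equation}\label{rlimit}
\wti\al_n=\lim_{j\to\infty}\al_{n+n_j},\qquad n\in\Z.
\end{equation}
We allow $|\wti\al_n|=1$.
\end{definition}

A Schur function is an analytic map from $\D$ to $\ol\D$. The Schur
algorithm attaches to each sequence $\ga=(\ga_0,\ga_1,\dots)$ in
$\ol\D$ a Schur function $f(z;\ga)$, and
\begin{equation}\label{schur}
f(z;\ga_0,\ga_1,\dots)=
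\frac{\ga_0+zf(z;\ga_1,\ga_2,\dots)}
     {1+\ol{\ga_0}\,zf(z;\ga_1,\ga_2,\dots)},\qquad z\in\D.
\end{equation}
If $|\ga_0|=1$, both sides equal the constant $\ga_0$. Parameters that
follow a unimodular one are therefore irrelevant, and we omit them from
the notation. To $\cmv$ we associate the functions
\[
f_n(z)=f(z;\al_n,\al_{n+1},\dots),\qquad n\geq0,
\]
and to $\EC$, for $n\in\Z$, the functions
\[
f_+(z,n)=f(z;\wti\al_n,\wti\al_{n+1},\dots),\qquad
f_-(z,n)=f(z;-\ol{\wti\al_{n-1}},-\ol{\wti\al_{n-2}},\dots).
\]
Values on $\dD$ are radial limits, which exist almost everywhere.

By Geronimus's Theorem \cite[Thm.\ 3.1.4]{OPUC},
\[
\frac{1+zf_0(z)}{1-zf_0(z)}=F(z):=\int_\dD\frac{\zeta+z}{\zeta-z}\,
d\mu(\zeta),\qquad z\in\D,
\]
so that $1-|zf_0|^2=4\re F/|1+F|^2$. By Fatou's Theorem, $F$ has finite
radial limits with $\re F=w$ almost everywhere. We may thus take
\begin{equation}\label{sigma}
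\Sac(\cmv)=\{z\in\dD : f_0(z)\text{ exists and }|f_0(z)|<1\}.
\end{equation}

\begin{definition}
$\EC$ is \emph{reflectionless} on a Borel set $A\subseteq\dD$ if, for
each $n\in\Z$,
\[
zf_+(z,n)=\ol{f_-(z,n)}\quad\text{for a.e.\ }z\in A.
\]
\end{definition}

\begin{theorem}[{Remling's Theorem for CMV matrices
\cite[Thm.\ 1.4]{BRZ}}]\label{main}
If $\EC$ is a right limit of a half-line CMV matrix $\cmv$, then $\EC$
is reflectionless on $\Sac(\cmv)$.
\end{theorem}

The proofs in \cite{BRZ,Remling} pass through the Breimesser--Pearson
Theorem on the value distribution of the left and right functions. So
do the later treatments of canonical systems in \cite{BLY,RemGRC}, and
we know of no earlier proof that avoids it. (For recent matrix-valued
extensions, see \cite{Acharya,CF}.) In that argument one cuts $\Sac$
into pieces on which $f_0$ is almost constant, and moves off the circle
by means of a harmonic measure estimate that is uniform over all Schur
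functions. One then shows that the transfer matrices contract
hyperbolic distance. Finally, one proves that value distributions pass
to the limit and determine the limiting functions.

None of these steps occurs below. We retain from
\cite{BP1,BRZ,Remling} one algebraic observation: on $\dD$, the
reflected right functions $\ol{zf_n}$ obey the same recursion as the
left functions (see \cite[(2.2)]{BRZ}). The solution of this recursion
is analytic in its initial value, so the Poisson formula \emph{in the
initial value} gives an exact relation between the two sides
(Theorem~\ref{average}). This relation is linear and its kernel does
not depend on $n$. It therefore survives weak limits.

\begin{remark}
The other tools also have a history in this subject. Weak convergence
of boundary values is used by Remling \cite{RemGRC}, for logarithms of
Herglotz functions, to prove semicontinuity of reflection coefficients.
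Averaging over boundary conditions is classical, and a form of it is
used in \cite[Sect.\ 2]{Remling}, following Pearson, to study
convergence of value distributions. The pairing of $f_n$ with the
Blaschke product of the reversed coefficients is the basis of
Khrushchev's proof \cite{Khrushchev} of Rakhmanov's Theorem. A linear
analog of Theorem~\ref{main}, for power series, is due to Breuer and
Simon \cite{BS}.
\end{remark}

Theorems~\ref{main} and \ref{sparse} are proved in Section~2. In
Section~3 we carry the argument over to Jacobi matrices.

\section{The Proof of Remling's Theorem for CMV Matrices}

We first record the standard fact that Schur functions depend
continuously on their parameters, in the form we need.

\begin{lemma}\label{convergence}
Let $\ga^{(j)}$ and $\ga$ be sequences in $\ol\D$ with
$\ga^{(j)}_k\to\ga_k$ for each $k\geq0$. Then for all
$h\in L^1(\dD,d\sigma)$,
\[
\lim_{j\to\infty}\int_\dD f(z;\ga^{(j)})\,h(z)\,d\sigma(z)
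=\int_\dD f(z;\ga)\,h(z)\,d\sigma(z).
\]
\end{lemma}

\begin{proof}
With $f=f(\,\cdot\,;\ga_0,\ga_1,\dots)$ and
$g=f(\,\cdot\,;\ga_1,\ga_2,\dots)$, equation \eqref{schur} reads
$f=\ga_0+zg(1-\ol{\ga_0}f)$. By induction on $k$, the $k$-th Taylor
coefficient of $f$ is a polynomial in $\ga_0,\dots,\ga_k$ and their
conjugates. This gives the claim when $h$ is a trigonometric
polynomial. These are dense in $L^1$, and Schur functions are bounded
by $1$.
\end{proof}

For $n\geq0$ and $\la\in\dD$, define the finite Blaschke product
\begin{equation}\label{Bn}
B_n(z,\la)=f(z;-\ol{\al_{n-1}},\dots,-\ol{\al_0},\la).
\end{equation}
It is the left Schur function of $\cmv$ at $n$, with boundary condition
$\la$ at the origin. For $z\in\Sac(\cmv)$, the point $\ol{zf_0(z)}$
lies in $\D$ by \eqref{sigma}. Its Poisson kernel is
\begin{equation}\label{kernel}
K(z,\la)=\frac{1-|f_0(z)|^2}{|\la-\ol{zf_0(z)}|^2}>0,
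\qquad\text{and}\qquad \int_\dD K(z,\la)\,d\sigma(\la)=1.
\end{equation}
The following identity takes the place of the Breimesser--Pearson
Theorem.

\begin{theorem}\label{average}
For all $z\in\Sac(\cmv)$ and $n\geq0$,
\begin{equation}\label{avg}
\ol{zf_n(z)}=\int_\dD B_n(z,\la)\,K(z,\la)\,d\sigma(\la).
\end{equation}
\end{theorem}

Before checking it, we deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n_j$ be as in \eqref{rlimit}. Fix $n\in\Z$ and a Borel set
$A\subseteq\Sac(\cmv)$. By \eqref{kernel}, $K$ is integrable on
$A\times\dD$. Hence \eqref{avg} and Fubini's Theorem give, for large
$j$,
\begin{equation}\label{integrated}
\int_A\ol{zf_{n+n_j}(z)}\,d\sigma(z)
=\int_\dD\biggl[\int_A B_{n+n_j}(z,\la)\,K(z,\la)\,d\sigma(z)\biggr]
d\sigma(\la).
\end{equation}

Let $j\to\infty$. The parameters of $f_{n+n_j}$ converge to those of
$f_+(\,\cdot\,,n)$. For every $\la$, the parameters of
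$B_{n+n_j}(\,\cdot\,,\la)$ converge to those of $f_-(\,\cdot\,,n)$,
since the $k$-th one is $-\ol{\al_{n+n_j-1-k}}$ as soon as $n+n_j>k$.
Thus Lemma~\ref{convergence} applies to the left side of
\eqref{integrated}. It also applies to the bracket for almost every
$\la$, namely whenever $K(\,\cdot\,,\la)\in L^1(A)$. The bracket is
bounded in modulus by $\int_AK(z,\la)\,d\sigma(z)$, which is integrable
in $\la$. By dominated convergence and \eqref{kernel},
\begin{align*}
\int_A\ol{zf_+(z,n)}\,d\sigma(z)
&=\int_\dD\int_A f_-(z,n)\,K(z,\la)\,d\sigma(z)\,d\sigma(\la)\\
&=\int_A f_-(z,n)\,d\sigma(z).
\end{align*}
As $A$ was arbitrary, $\ol{zf_+(z,n)}=f_-(z,n)$ almost everywhere on
$\Sac(\cmv)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{average}]
Fix $z\in\Sac(\cmv)$. Since $|z|=1$ and $|\al_k|<1$, the maps
\[
T_k(u)=\frac{zu-\ol{\al_k}}{1-\al_k zu},\qquad k\geq0,
\]
are automorphisms of $\D$. By \eqref{schur}, $B_0(z,\la)=\la$ and
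\[
B_{k+1}(z,\la)=T_k\bigl(B_k(z,\la)\bigr),\qquad
zf_{k+1}(z)=\frac{f_k(z)-\al_k}{1-\ol{\al_k}f_k(z)}.
\]
(All the radial limits exist by induction on $k$, because the
denominators have modulus at least $1-|\al_k|$.) Conjugating the second
equation and using $z\ol z=1$, we get
$\ol{zf_{k+1}(z)}=T_k\bigl(\ol{zf_k(z)}\bigr)$. Hence
$T=T_{n-1}\circ\dots\circ T_0$ satisfies
\[
T(\la)=B_n(z,\la)\quad(\la\in\dD),\qquad
T\bigl(\ol{zf_0(z)}\bigr)=\ol{zf_n(z)}.
\]
The map $T$ is analytic in a neighborhood of $\ol\D$, and \eqref{avg}
is the Poisson formula for $T$ at the point $\ol{zf_0(z)}$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Right limits with
unimodular coefficients need no separate discussion, since
Lemma~\ref{convergence} allows them.

\begin{remark}
Rakhmanov's Theorem, that $w>0$ a.e.\ implies $\al_n\to0$, follows at
once. Indeed, integrating $zf_+(z,n)=\ol{f_-(z,n)}$ over $\dD$ gives
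$0=-\wti\al_{n-1}$, so the only right limit has all coefficients zero.
\end{remark}

For completeness we deduce Theorem~\ref{sparse}, by the argument of
\cite{BRZ,Remling}.

\begin{proof}[Proof of Theorem~\ref{sparse}]
Pass to a subsequence of $n_j$ along which $\Delta_{n_j}$ has a nonzero
limit and both matrices have right limits. Denote the Schur functions
of these limits at $n=0$ by $f_\pm$ and $g_\pm$. The hypotheses give
$f_-=g_-$ and $f_+(0)\neq g_+(0)$. By Theorem~\ref{main}, $f_+-g_+$
vanishes a.e.\ on $\Sac(\cmv)\cap\Sac(\cmv')$. A bounded analytic
function that is not identically zero has nonzero boundary values
almost everywhere, so this set is null.

For the last assertion, choose $n_j\to\infty$ with
$\inf_j|\al_{n_j}|>0$. Then $\al_{n_j-k}\to0$ for each $k\geq1$. Apply
the first part with $\al_n'\equiv0$, for which $\Sac(\cmv')=\dD$.
\end{proof}

\section{The Jacobi Case}

Let $J$ be a bounded half-line Jacobi matrix with entries
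$J_{n,n}=b_n\in\R$ and $J_{n,n+1}=J_{n+1,n}=a_n>0$, $n\geq1$. For
$n\geq0$, let $J_n$ be its restriction to the sites $k>n$, and put
$m_n(z)=\langle\delta_{n+1},(J_n-z)^{-1}\delta_{n+1}\rangle$ for $z$ in
the upper half-plane $\C_+$. Values on $\R$ are limits from above. As
in \eqref{sigma}, we may take
\[
\Sac(J)=\{x\in\R : m_0(x)\text{ exists and lies in }\C_+\}.
\]
Let $H$ be a right limit of $J$, with entries
$\wti a_n=\lim_j a_{n+n_j}$ and $\wti b_n=\lim_j b_{n+n_j}$. Let $H_+$
and $H_-$ be its restrictions to $k\geq1$ and $k\leq0$, and put
\[
m_+(z)=\langle\delta_1,(H_+-z)^{-1}\delta_1\rangle,\qquad
m_-(z)=\langle\delta_0,(H_--z)^{-1}\delta_0\rangle.
\]
Shifts of $H$ are again right limits, so it suffices to state the
reflectionless property at one site.

\begin{theorem}[Remling \cite{Remling}]
For a.e.\ $x\in\Sac(J)$, we have $\wti a_0^{\,2}\,\ol{m_+(x)}\,m_-(x)=1$.
\end{theorem}

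\begin{proof}
For $t\in\R$ and $n\geq1$, let $J_{n,t}$ be the upper left $n\times n$
block of $J$ with $b_1$ replaced by $b_1-t$, and let
$M_n(z,t)=\langle\delta_n,(J_{n,t}-z)^{-1}\delta_n\rangle$. Set $a_0=1$
and $M_0(z,t)=t$. The Schur complement formula gives, for $n\geq1$,
\[
M_n=\frac{1}{b_n-z-a_{n-1}^2M_{n-1}},\qquad
m_{n-1}=\frac{1}{b_n-z-a_n^2m_n}.
\]
Fix $x\in\Sac(J)$. By the second equation, the numbers
$u_n(x)=1/\bigl(a_n^2\,\ol{m_n(x)}\bigr)$ exist, lie in $\C_+$, and
satisfy the first equation with $z=x$. Hence one automorphism of $\C_+$
maps each $t\in\R$ to $M_n(x,t)\in\R\cup\{\infty\}$ and maps $u_0(x)$
to $u_n(x)$. Compose it with the Cayley transform $c(u)=(u-i)/(u+i)$,
which satisfies $c(1/\ol u)=-\ol{c(u)}$. The Poisson formula for this
bounded analytic function reads
\begin{equation}\label{avgJ}
-\ol{c\bigl(a_n^2m_n(x)\bigr)}
=\int_\R c\bigl(M_n(x,t)\bigr)\,
\frac{\im u_0(x)}{\pi|t-u_0(x)|^2}\,dt.
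\end{equation}

Fix $t$. After a shift by $n_j$ and extension by zero, the operators
$J_{n_j}$ and $J_{n_j,t}$ are uniformly bounded and converge strongly
to $H_+$ and $H_-$. Therefore, pointwise on $\C_+$,
\[
c\bigl(a_{n_j}^2m_{n_j}\bigr)\to c\bigl(\wti a_0^{\,2}m_+\bigr),\qquad
c\bigl(M_{n_j}(\,\cdot\,,t)\bigr)\to c(m_-).
\]
These functions are analytic and bounded by $1$, so their boundary
values converge when integrated against any Poisson kernel. Such
kernels span a dense subspace of $L^1(\R)$, so the boundary values
converge against every $L^1$ function.

Now integrate \eqref{avgJ} with $n=n_j$ over a Borel set
$A\subseteq\Sac(J)$, which has finite measure because $J$ is bounded.
Fubini's Theorem and dominated convergence in $t$ give, exactly as in
the proof of Theorem~\ref{main},
\[
-\int_A\ol{c\bigl(\wti a_0^{\,2}m_+(x)\bigr)}\,dx
=\int_A c\bigl(m_-(x)\bigr)\,dx.
\]
Thus $-\ol{c(\wti a_0^{\,2}m_+)}=c(m_-)$ a.e.\ on $\Sac(J)$. Since
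$m_\pm(x)$ are finite almost everywhere, clearing denominators gives
the claim.
\end{proof}

\end{document}
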